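\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\calX}{{\mathcal{X}}}
\newcommand{\calC}{{\mathcal{C}}}
\newcommand{\Lbar}{{\overline{\mathcal{L}}}}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\TT}{{\mathbf{T}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Canonical heights and resultants]{Canonical heights, resultants, and dynamical systems of several morphisms}
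\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kawaguchi's theorem on canonical heights for systems of several morphisms. The height of a subvariety is obtained by applying Tate's telescoping series to resultants, with no integral models and no arithmetic or adelic intersection theory. We then check that it equals the height that Kawaguchi defined.
\end{abstract}

\maketitle

\section*{Introduction}

Fix endomorphisms $f_1,\dots,f_k$ of a projective variety $X$ over a field $K$, a class $L\in\Pic(X)\otimes\RR$ and a real number $d>k$ such that
\[
f_1^*L+\cdots+f_k^*L=dL .
\]
Kawaguchi \cite{Ka} calls this a \emph{dynamical system of $k$ morphisms associated with $L$ of degree $d$}. Our aim is a simpler proof of his theorem on the canonical heights of such a system.

For one morphism, the N\'eron--Tate construction was carried over to points of $X$ by Call and Silverman \cite{CS}. Subvarieties were treated by Philippon \cite{Ph} and Gubler \cite{Gu} in abelian varieties, and by Zhang \cite{Zh} in general. Kawaguchi's theorem extends these results and also covers Silverman's heights on K3 surfaces \cite{Si}.

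\begin{Main}[Kawaguchi; cf.\ Theorems~\ref{thm:points}, \ref{thm:sub}, \ref{thm:models}, \ref{thm:local}]
\label{thm:A}
Let $K$ be a number field.
\begin{enumerate}
\item Exactly one function $\widehat h:X(\Kbar)\to\RR$ satisfies $\widehat h=h_L+O(1)$ and $\sum_i\widehat h\circ f_i=d\,\widehat h$.
\item If $L$ is ample, then $\widehat h\geq0$, and the zeros of $\widehat h$ are the points with finite forward orbit under $f_1,\dots,f_k$.
\item If $L$ is an ample $\QQ$-line bundle, then $\widehat h$ extends to a canonical height $\widehat h(Y)\geq0$ of subvarieties $Y\subset X_{\Kbar}$. It differs from the usual normalized height of $Y$ by an amount bounded independently of $Y$.
\item If $X$ is normal, then $\widehat h$ is a sum of local canonical heights.
\end{enumerate}
\end{Main}

In \cite{Ka}, part (3) also assumes that $X$ is normal and that the $f_i$ are surjective. We need neither assumption.

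The difficult part is (3). For $k=1$ one can apply Tate's argument to $Y\mapsto f_*Y$, as in \cite{Ph,Hu}; see \cite{Ka2} for sequences of maps that are each polarized. This fails for $k\geq2$. If $r=\dim Y$, the power $(\sum_if_i^*L)^{r+1}$ has mixed terms, which are not heights of images of $Y$. Kawaguchi therefore builds a tower of integral models. The shortest earlier route known to us takes the fixed point of a contraction on adelic metrics (see \cite{Zh,CL} for one map and \cite[\S5]{CD} for several). That route still needs arithmetic intersection numbers, the semipositivity of the limit metric, the extension of intersection numbers to such limits, and a positivity theorem such as \cite[Proposition~2.3]{Mo}.

Our construction uses none of these four ingredients. We let the $f_i$ act \emph{independently} on the entries of a tuple $(g_0,\dots,g_r)$ of morphisms $Y\to X$, and we measure the tuple by the height of its resultant. The error made in one step is at most a constant times a sum of mixed degrees, and the dynamics multiplies this sum by exactly $k/d$. So the lemma that proves (1) also proves (3). For $X\subset\PP^N$ and $L=\OO(1)$ the result is
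\[
\widehat h(Y)=\frac1{(r+1)\deg Y}\lim_{n\to\infty}\frac1{d^{\,n(r+1)}}\sum_{F_0,\dots,F_r}\hgt\bigl(R_{(F_0|_Y,\dots,F_r|_Y)}\bigr),
\]
where each $F_j$ runs over the $k^n$ words of length $n$ in the $f_i$, and $R$ is the resultant. Every term is non-negative by the product formula.

Several of the ideas come from earlier work. Measuring Chow forms by unitarily invariant averages is due to Philippon \cite{Ph}, and heights of mixed resultants to R\'emond \cite{Re}. Heights relative to $r+1$ line bundles, with mixed degrees as error terms, appear in Gubler \cite{Gu}. Chen and Moriwaki \cite{CM} express local intersection numbers through mixed resultants. In the language of intersection numbers, our one-step estimate (Proposition~\ref{prop:machine}) is therefore known; we prove it directly from the classical Poisson product formula. We have not found the passage to tuples in \S\ref{subsec:tuples} elsewhere. For (1), (2) and (4) we only condense the arguments of \cite{La,CS,Ka}.

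The same lemma gives Kawaguchi's invariant currents, which generalize the Green currents of Hubbard and Papadopol \cite{HP}. We include the standard proof, as it takes a few lines.

\begin{Main}[Kawaguchi; cf.\ \S\ref{sec:currents}]
\label{thm:B}
Let $K=\CC$, let $X$ be smooth, and let $L$ be an ample line bundle with an isomorphism $\alpha:L^{\otimes d}\to\bigotimes_if_i^*L$. Exactly one continuous metric on $L$ makes $\alpha$ an isometry. Its curvature current $\Theta$ is closed and positive, has continuous local potentials, and satisfies $\sum_if_i^*\Theta=d\,\Theta$. Moreover $(d^{-1}\sum_if_i^*)^n\eta\to\Theta$ for every smooth closed $(1,1)$-form $\eta$ in the class $c_1(L)$.
\end{Main}

Points are treated in \S1, subvarieties in \S2, currents in \S3 and local heights in \S4. Arakelov theory appears only in \S\ref{subsec:models}. There we identify our height with Kawaguchi's and recover the assertions about models in \cite[Theorem~2.3.1]{Ka}. No other proof depends on that subsection.

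\section{Canonical heights}

Outside \S\ref{sec:currents}, $K$ is a number field. Throughout, $\theta=k/d<1$.

\subsection{Review of heights}

Let $M$ be the set of absolute values of $\Kbar$ that extend the usual ones of $\QQ$, and let $\CC_v$ be the completion of $\Kbar$ at $v\in M$. Suppose that $a(v)$ depends only on the restriction of $v$ to a number field $K'$, and vanishes at almost all places of $K'$. We then write
\[
\int a(v)\,dv=\sum_{v\text{ place of }K'}\frac{[K'_v:\QQ_v]}{[K':\QQ]}\,a(v).
\]
Such a function is an \emph{$M$-constant} if it is non-negative and we can take $K'=K$. The product formula reads $\int\log|b|_v\,dv=0$ for $b\in\Kbar^*$.

For a vector $\xi$ over $\CC_v$, let $\|\xi\|_v$ be the Euclidean norm if $v$ is archimedean and the maximum norm otherwise. Then $\|\xi\otimes\xi'\|_v=\|\xi\|_v\|\xi'\|_v$. We metrize $\OO_{\PP^N}(1)$ by giving a linear form $\ell$ the norm $|\ell(\xi)|_v/\|\xi\|_v$ at $[\xi]$. Every line bundle on $X$ can be written as $B=\bigotimes_a\varphi_a^*\OO(n_a)$ with morphisms $\varphi_a:X\to\PP^{N_a}$, and we call the induced metrics \emph{standard}. The corresponding height is
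\[
h_B(x)=-\int\log\|b\|_v\,dv ,
\]
where $b$ is any non-zero vector in the fiber of $B$ at $x\in X(\Kbar)$.

\begin{Lemma}[Weil; cf.\ {\cite[\S2.2]{BG}}]
\label{lem:weil}
Let $t$ be a nowhere vanishing section of a line bundle with a standard metric. There is an $M$-constant $c$ with $\bigl|\log\|t(x)\|_v\bigr|\leq c(v)$ for all $v\in M$ and $x\in X(\CC_v)$.
\end{Lemma}

\begin{proof}
Collect the factors with $n_a>0$, and those with $n_a<0$, into two Segre products. Then $\|t(x)\|_v=\|s'(x)\|_v/\|s(x)\|_v$ for two generating families of sections $s=(s_i)$ and $s'=(s'_j)$ of a single line bundle. The functions $s_l/s_i$ map $\{s_i\neq0\}$ properly to an affine space, so $s'_j/s_i$ is integral over $K[s_0/s_i,s_1/s_i,\dots]$. Consider the points where $|s_i|_v$ is the largest of the $|s_l|_v$. There the coefficients of a fixed monic equation for $s'_j/s_i$ are bounded, and for almost all places they are bounded by $1$. The same then holds for its root $s'_j/s_i$. This gives the upper bound, and the lower bound follows by exchanging $s$ and $s'$.
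\end{proof}

Real coefficients are handled by the flatness of $\RR$ over $\ZZ$, in the following form.
\begin{itemize}
\item[$(*)$] Given finitely many elements of an abelian group $G$, each real linear relation among them in $G\otimes\RR$ is a real combination of integral relations in $G$.
\end{itemize}
By Lemma~\ref{lem:weil} and $(*)$, linear extension defines the Weil height $h_L$ of $L\in\Pic(X)\otimes\RR$ up to a bounded function, compatibly with pull-backs. If $L$ is ample, that is, a positive combination of very ample bundles, we can take $h_L\geq0$. In that case Northcott's theorem \cite[\S2.4]{BG} says that a set of points of bounded height over a fixed number field is finite.

\subsection{Construction of canonical heights}

We use Tate's argument with a weight $w\geq 0$. The notation $u=O(w)$ means that $|u|\leq Cw$ for some constant $C$.

\begin{Lemma}
\label{lem:tate}
Let $S$ be a set, and let $T$ act on functions $S\to\RR$ by $Tu=a\sum_iu\circ F_i$, where $a>0$ and the $F_i$ are finitely many self-maps of $S$. Let $w\geq0$ satisfy $Tw\leq\theta w$.
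\begin{enumerate}
\item If $\gamma=O(w)$, then $u=\sum_{n\geq0}T^n\gamma$ is the only solution of $u=Tu+\gamma$ with $u=O(w)$.
\item If $Th=h+O(w)$, then $T$ has exactly one fixed point $\widehat h=h+O(w)$. Moreover $T^nh'\to\widehat h$ pointwise for every $h'=h+O(w)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $|b|\leq Cw$, then $|T^nb|\leq C\theta^nw$. So the series converges to a solution that is $O(w)$. The difference $b$ of two such solutions satisfies $b=T^nb\to0$. For (2), apply (1) to $\gamma=Th-h$, put $\widehat h=h+u$, and note that $T^nh'-\widehat h=T^n(h'-\widehat h)\to0$.
\end{proof}

From now on $T$ denotes the operator $d^{-1}\sum_if_i^*$.

\begin{Theorem}
\label{thm:points}
Parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:A} hold.
\end{Theorem}

\begin{proof}
We have $Th_L=h_L+O(1)$ and $T1=\theta$, so Lemma~\ref{lem:tate} with $w=1$ gives (1). If $L$ is ample, take $h_L\geq0$; then $\widehat h=\lim T^nh_L\geq0$. Suppose $\widehat h(x)=0$. The equations $T^n\widehat h(x)=0$ force $\widehat h$ to vanish on the orbit of $x$, which is then finite by Northcott's theorem. Conversely, if the orbit is finite and $C$ bounds $\widehat h$ on it, then $\widehat h(x)=T^n\widehat h(x)\leq C\theta^n\to0$.
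\end{proof}

\section{Canonical heights of subvarieties}

\subsection{Heights of resultants}

Let $P$ be a non-zero polynomial over $\CC_v$ in variables $z_1,z_2,\dots$. If $v$ is non-archimedean, let $\mu_v(P)$ be the logarithm of its Gauss norm, the largest absolute value of a coefficient. If $v$ is archimedean, let $\mu_v(P)$ be the mean of $\log|P|$ when the $z_i$ are independent rotation-invariant complex Gaussian variables, scaled so that $\log|z_i|$ has mean zero. Three properties are needed.
\begin{enumerate}
\item[(a)] $\mu_v(PP')=\mu_v(P)+\mu_v(P')$, so $\mu_v$ extends to non-zero rational functions. For non-archimedean $v$ this is Gauss's lemma.
\item[(b)] $\mu_v(\sum\xi_iz_i)=\log\|\xi\|_v$. For archimedean $v$ this holds because $\sum\xi_iz_i$ is distributed like $\|\xi\|_vz_1$.
\item[(c)] $\mu_v(P)\geq\log|b|_v$, where $b$ is the coefficient of the lexicographically lowest monomial of $P$. For archimedean $v$, divide $P$ by the largest possible power of $z_1$, which does not change $\mu_v$. Then set $z_1=0$, which by subharmonicity does not increase $\mu_v$. Repeat with the other variables.
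\end{enumerate}
For $P$ with coefficients in $\Kbar$, put $\hgt(P)=\int\mu_v(P)\,dv$. By the product formula and (c), this height is invariant under scaling and is non-negative.

Let $Y$ be an irreducible projective variety of dimension $r$ over $\Kbar$, and let $\psi=(\psi_0,\dots,\psi_r)$ be a tuple of morphisms from $Y$ to projective spaces. Let $\ell_j$ range over the linear forms on the target of $\psi_j$. The incidence variety
\[
I_\psi=\{(y,\ell_0,\dots,\ell_r)\mid \ell_j(\psi_j(y))=0\text{ for all }j\}
\]
is a vector bundle over $Y$. Its dimension is one less than that of the affine space of all $(\ell_0,\dots,\ell_r)$. Its push-forward to that space, as a cycle, is therefore the divisor of a polynomial $R_\psi$, the \emph{resultant}. This polynomial is unique up to a scalar, and it may be constant. If all the $\psi_j$ equal one embedding, it is the Chow form of $Y$. We put
\[
\langle\psi_0,\dots,\psi_r\rangle=\hgt(R_\psi)\geq0 .
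\]
This number is symmetric in the $\psi_j$. For $r=0$ it is the height of the point $\psi_0(Y)$, by (b).

\begin{Proposition}
\label{prop:machine}
Let $X$ be any projective variety over $K$. Let $\varphi_a:X\to\PP^{N_a}$ be finitely many morphisms, and let $n_a\in\RR$ satisfy $\sum_an_a\varphi_a^*\OO(1)=0$ in $\Pic(X)\otimes\RR$. There is a constant $C$ such that
\[
\Bigl|\sum_an_a\langle\varphi_a\circ g,\psi_1,\dots,\psi_r\rangle\Bigr|\leq C\,\bigl(\psi_1^*\OO(1)\cdots\psi_r^*\OO(1)\bigr)
\]
for all $r$, $Y$, $\psi_1,\dots,\psi_r$ as above and all $g:Y\to X_{\Kbar}$. If the $n_a$ are integers and $\bigotimes_a\varphi_a^*\OO(n_a)$ has a section of norm $1$ everywhere, we can take $C=0$.
\end{Proposition}

\begin{proof}
By $(*)$ we may assume that the $n_a$ are integers and that $\bigotimes_a\varphi_a^*\OO(n_a)$ has a nowhere vanishing section $t$. Let $c$ be as in Lemma~\ref{lem:weil}. Let $W$ be the space of tuples $q=(q_a)$, where $q_a$ is a linear form on $\PP^{N_a}$. Then
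\[
\rho(x,q)=t(x)^{-1}\prod_aq_a(\varphi_a(x))^{n_a}
\]
is a rational function on $X\times W$. For each $x\in X(\CC_v)$, properties (a) and (b) give
\begin{equation}
\label{eq:rho}
|\mu_v(\rho(x,\cdot))|=\bigl|\log\|t(x)\|_v\bigr|\leq c(v).
\end{equation}

Let $U$ be the space of tuples $\ell=(\ell_1,\dots,\ell_r)$, and define $J\subset Y\times U$ by $\ell_j(\psi_j(y))=0$ for $1\leq j\leq r$. It is a vector bundle over $Y$, and $\dim J=\dim U$. By Bertini's theorem, $J$ is finite \'etale over a dense open set $U^\circ\subset U$, of degree $\delta=(\psi_1^*\OO(1)\cdots\psi_r^*\OO(1))$. If $\delta=0$, this means that the fibers $J_\ell$ over $U^\circ$ are empty.

Let $I_a$ and $R_a$ be the incidence variety and the resultant of $(\varphi_a\circ g,\psi_1,\dots,\psi_r)$. On $J\times W$, the equation $q_a(\varphi_a(g(y)))=0$ cuts out the product of $I_a$ with the other factors of $W$. So the proper map $J\times W\to U\times W$ pushes the divisor of $\rho(g(y),q)$ forward to the divisor of $Q=\prod_aR_a^{n_a}$. Now a proper surjection of varieties pushes the divisor of a function to the divisor of its norm if the dimensions agree, and to zero otherwise \cite[Proposition~1.4]{Fu}. After scaling $Q$ by an element of $\Kbar^*$ and shrinking $U^\circ$, we obtain the Poisson formula
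\[
Q(\ell,q)=\prod_{y\in J_\ell}\rho(g(y),q)\qquad(\ell\in U^\circ).
\]
By \eqref{eq:rho}, $|\mu_v(Q(\ell,\cdot))|\leq\delta\,c(v)$ for all $\ell\in U^\circ(\CC_v)$.

The same bound holds for $\mu_v(Q)$. For archimedean $v$, average over $\ell$ and use Fubini's theorem. For non-archimedean $v$ the residue field of $\CC_v$ is infinite, so any finitely many non-zero polynomials on $U$ attain their Gauss norms at a common point $\ell$. Apply this to the non-zero coefficients of the $R_a$, viewed as polynomials in $q$, and to a non-zero polynomial vanishing on $U\setminus U^\circ$. We get $\ell\in U^\circ(\CC_v)$ with $\mu_v(Q)=\mu_v(Q(\ell,\cdot))$.

Since $\sum_an_a\hgt(R_a)=\int\mu_v(Q)\,dv$, both assertions follow with $C=\int c(v)\,dv$.
\end{proof}

\subsection{Construction of canonical heights of subvarieties}
\label{subsec:tuples}

We return to the dynamical system. For the rest of \S2, $L$ is an ample $\QQ$-line bundle. Choose an embedding $\varphi:X\to\PP^N$ with $\varphi^*\OO(1)=mL$.

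Let $S_r$ be the set of tuples $g=(Y;g_0,\dots,g_r)$, where $Y\subset X_{\Kbar}$ is a subvariety of dimension $r$ and the $g_j:Y\to X_{\Kbar}$ are morphisms. On $S_r$ we have the non-negative functions
\[
H(g)=\frac{\langle\varphi\circ g_0,\dots,\varphi\circ g_r\rangle}{m^{r+1}},\qquad
\delta_j(g)=\Bigl(\prod_{l\neq j}g_l^*L\Bigr),\qquad
\delta=\sum_{j=0}^r\delta_j .
\]
For $0\leq j\leq r$ we define commuting operators
\[
(T_ju)(g)=\frac1d\sum_{i=1}^ku(Y;g_0,\dots,f_i\circ g_j,\dots,g_r),
\]
and we put $\TT=T_0T_1\cdots T_r$.

Let $\iota_Y\in S_r$ be the tuple in which every $g_j$ is the inclusion of $Y$. Then $\delta(\iota_Y)=(r+1)\deg_LY>0$, and $h(Y)=H(\iota_Y)/\delta(\iota_Y)$ is the usual normalized height of $Y$, defined by its Chow form.

\begin{Theorem}
\label{thm:sub}
\begin{enumerate}
\item Exactly one function $\widehat H=H+O(\delta)$ on $S_r$ is fixed by all the $T_j$. It does not depend on $\varphi$, and $\TT^nH'\to\widehat H$ for every $H'=H+O(\delta)$.
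\item The \emph{canonical height} $\widehat h(Y)=\widehat H(\iota_Y)/\delta(\iota_Y)$ is non-negative, and $\widehat h(Y)-h(Y)$ is bounded independently of $Y$. On points it is the height of Theorem~\ref{thm:points}.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{prop:machine} to the relation $d^{-1}\sum_i(\varphi\circ f_i)^*\OO(1)-\varphi^*\OO(1)=0$. It gives
\[
|T_jH-H|\leq C\delta_j .
\]
The function $\delta_j$ does not involve $g_j$, and it is linear in $g_l^*L$ for $l\neq j$. Since $\sum_if_i^*L=dL$, we get
\[
T_j\delta_j=\theta\delta_j,\qquad T_l\delta_j=\delta_j\quad(l\neq j).
\]
Hence $\TT\delta=\theta\delta$, and
\[
|\TT H-H|=\Bigl|\sum_{j=0}^rT_0\cdots T_{j-1}(T_jH-H)\Bigr|\leq C\delta .
\]
By Lemma~\ref{lem:tate} with $w=\delta$, the operator $\TT$ has a unique fixed point $\widehat H=H+O(\delta)$, and $\TT^nH'\to\widehat H$. The function $T_j\widehat H$ is also fixed by $\TT$ and is also $H+O(\delta)$, so it equals $\widehat H$. Changing $\varphi$ in one entry at a time changes $H$ by $O(\delta)$, again by Proposition~\ref{prop:machine}, so it does not change $\widehat H$. This proves (1).

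Since $H\geq0$, we have $\widehat H=\lim\TT^nH\geq0$. The bound in (2) is the estimate $\widehat H=H+O(\delta)$ at $\iota_Y$, for the finitely many values of $r$. For a point $y$ we have $\TT^nH(\iota_y)=T^nh_L(y)$, whose limit is the height of Theorem~\ref{thm:points}.
\end{proof}

This proves Theorem~\ref{thm:A}(3).

\subsection{Comparison with heights defined by models}
\label{subsec:models}

A \emph{$C^\infty$-model} $(\calX,\Lbar)$ consists of an integral, projective, flat $O_K$-scheme with generic fiber $X$ and a smooth hermitian $\QQ$-line bundle extending $L$. We call it \emph{semipositive} if $\Lbar$ has semipositive curvature and non-negative degree on every vertical curve. The nef models of \cite{Ka} are semipositive. Arithmetic intersection numbers computed over a number field $K'$ will be divided by $[K':\QQ]$. The height $h_{\Lbar}(Y)$ is the number $\Lbar^{\,r+1}$ on the closure of $Y$, divided by $(r+1)\deg_LY$.

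Starting from a nef model, Kawaguchi \cite[\S2.2]{Ka} forms models $(\calX_n,\Lbar_n)$ such that
\begin{equation}
\label{eq:tower}
\text{each $f_i$ extends to $\calX_{n+1}\to\calX_n$,}\qquad d\,\Lbar_{n+1}=\sum_if_i^*\Lbar_n .
\end{equation}
His canonical height is $\lim h_{\Lbar_n}(Y)$.

\begin{Theorem}
\label{thm:models}
\begin{enumerate}
\item If \eqref{eq:tower} holds and $(\calX_0,\Lbar_0)$ is semipositive, then $h_{\Lbar_n}(Y)\to\widehat h(Y)$ for every $Y$. In particular the limit exists, is non-negative and does not depend on the models.
\item For every $C^\infty$-model, $\widehat h(Y)-h_{\Lbar}(Y)$ is bounded independently of $Y$.
\end{enumerate}
\end{Theorem}

We quote three standard facts, none of which involves dynamics or limits of models.
\begin{enumerate}
\item[(F1)] \cite[\S\S2.3, 3.2]{BGS} Arithmetic intersection numbers are symmetric and multilinear and satisfy the projection formula. For a non-zero section $t$ of $\overline B_0$ on an arithmetic variety $\mathcal Y$ of relative dimension $r$ over $O_{K'}$,
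\[
(\overline B_0\cdots\overline B_r)=(\overline B_1\cdots\overline B_r\cdot\zero t)-\frac1{[K':\QQ]}\int_{\mathcal Y(\CC)}\log\|t\|\,\prod_{j=1}^rc_1(\overline B_j).
\]
\item[(F2)] \cite{Ph}, \cite{So}, \cite[\S4.3]{BGS} Let $V\subset\PP^N_{\Kbar}$ be a subvariety of dimension $r$, and give $\OO(1)$ the Fubini--Study metric. The number $\overline\OO(1)^{r+1}$ on the closure of $V$ is $\hgt$ of the Chow form of $V$.
\item[(F3)] \cite[Proposition~3.2.2]{BGS} For two $C^\infty$-models, $h_{\Lbar}(Y)-h_{\Lbar'}(Y)$ is bounded independently of $Y$.
\end{enumerate}
Fact (F2) is usually stated with the average over a product of unit spheres, plus the constant $(r+1)\deg V\sum_{i=1}^N\frac1{2i}$. This equals our Gaussian average, because the logarithm of the length of our Gaussian vector in $\CC^{N+1}$ has mean $\sum_{i=1}^N\frac1{2i}$.

\begin{proof}[Proof of Theorem~\ref{thm:models}]
For $g\in S_r$ put $H_{\Lbar}(g)=(g_0^*\Lbar\cdots g_r^*\Lbar)$, computed on any model of $Y$ to which the $g_j$ extend. Then $h_{\Lbar}(Y)=H_{\Lbar}(\iota_Y)/\delta(\iota_Y)$. By multilinearity, \eqref{eq:tower} gives $H_{\Lbar_n}=\TT^nH_{\Lbar_0}$. By Theorem~\ref{thm:sub} and (F3), it now suffices to show that $H_{\Lbar}=H+O(\delta)$ for every semipositive model.

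First we claim that
\[
\langle\psi_0,\dots,\psi_r\rangle=\bigl(\psi_0^*\overline\OO(1)\cdots\psi_r^*\overline\OO(1)\bigr).
\]
Both sides are symmetric, and both are additive in each entry under Segre products. For the left side this is the case $C=0$ of Proposition~\ref{prop:machine}, applied to a product of two projective spaces. By polarization we may therefore assume that all the $\psi_j$ equal one map $\psi$. If $\dim\psi(Y)<r$, both sides vanish. Otherwise, replacing $Y$ by $\psi(Y)$ divides both sides by the degree of $Y\to\psi(Y)$, and (F2) proves the claim. Thus $H=H_{\Lbar'}$ for the semipositive model $\Lbar'=m^{-1}\overline\OO(1)$ on the closure of $\varphi(X)$.

Now pull $\Lbar$ and $\Lbar'$ back to a common model. For some $e\geq1$, the bundle $e(\Lbar-\Lbar')$ is trivial on $X$. Clearing denominators gives a global section $t$ with no zero on $X$. The difference $H_{\Lbar}(g)-H_{\Lbar'}(g)$ is a sum of $r+1$ intersection numbers, the $j$-th of which has $g_j^*(\Lbar-\Lbar')$ in entry $j$ and semipositive bundles elsewhere. Compute it by (F1) with the section $g_j^*t$. The divisor is effective and vertical, so its contribution is non-negative. The integral, divided by $[K':\QQ]$, is taken against a positive measure of mass $\delta_j(g)$. Hence
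\[
H_{\Lbar}-H_{\Lbar'}\geq-e^{-1}\log\|t\|_{\sup}\cdot\delta .
\]
Exchanging $\Lbar$ and $\Lbar'$ gives the opposite bound.
\end{proof}

\section{Admissible metrics and invariant currents}
\label{sec:currents}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a smooth metric $\|\cdot\|_0$ on $L$ with positive curvature form $\omega$. Normalize $dd^c$ so that $e^{-u}\|\cdot\|_0$ has curvature $\omega+dd^cu$. Define a smooth function $\gamma$ by
\[
\Bigl(\alpha^*\prod_if_i^*\|\cdot\|_0\Bigr)^{1/d}=e^{-\gamma}\|\cdot\|_0 .
\]
The metric $e^{-u}\|\cdot\|_0$ makes $\alpha$ an isometry exactly when $u=Tu+\gamma$. By Lemma~\ref{lem:tate} there is one bounded solution $u$, and it is continuous because its series converges uniformly. Taking curvatures in the isometry shows that $\Theta=\omega+dd^cu$ satisfies $T\Theta=\Theta$.

By the $dd^c$-lemma, $\eta=\omega+dd^cb$ with $b$ smooth. So $T^n\eta-\Theta=dd^c\,T^n(b-u)$, which tends to $0$ because $T^n(b-u)\to0$ uniformly. Finally, $\Theta=\lim T^n\omega$ is positive.
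\end{proof}

\section{Local canonical heights}

\subsection{Review of local heights}

Let $X$ be normal. Represent $L$ by $E\in\Div(X)\otimes\RR$ with $f_i(X)\not\subset\Supp E$ for all $i$. Using general hyperplane sections, one can find such an $E$ whose support misses any given point. Choose $s\in K(X)^*\otimes\RR$ with
\begin{equation}
\label{eq:div}
\sum_if_i^*E-dE-\zero(s)=0,
\end{equation}
and put $Z=\Supp E\cup\bigcup_if_i^{-1}(\Supp E)$.

Write $E=\sum_ja_jD_j$ with Cartier divisors $D_j$ and $\QQ$-linearly independent $a_j$, so that $\Supp E=\bigcup_j\Supp D_j$. In the same way write $s=\prod_ls_l^{e_l}$ with $\QQ$-linearly independent $e_l$, so that each $s_l$ is a unit outside $Z$. Give each $\OO(D_j)$ a standard metric, and put
\[
\lambda(x,v)=-\sum_ja_j\log\|1_{D_j}(x)\|_v,\qquad h_L=\sum_ja_jh_{\OO(D_j)} .
\]
Then $h_L(x)=\int\lambda(x,v)\,dv$ for $x\notin\Supp E$.

Let $\calC$ be the space of functions on $X(\Kbar)\times M$ that are $v$-adically continuous in $x$ for each $v$ and are bounded in absolute value by an $M$-constant. The \emph{local heights}, or Weil functions, associated with $E$ are the functions $\lambda+u$ with $u\in\calC$; see \cite[Chapter~10]{La}.

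\subsection{Construction and decomposition}

\begin{Theorem}
\label{thm:local}
Exactly one local height $\widehat\lambda=\lambda+u$ associated with $E$ satisfies
\[
\sum_i\widehat\lambda(f_i(x),v)=d\,\widehat\lambda(x,v)-\log|s(x)|_v\qquad(x\notin Z,\ v\in M).
\]
Its global height $h_L(x)+\int u(x,v)\,dv$ equals $\widehat h(x)$ for every $x\in X(\Kbar)$. In particular,
\[
\widehat h(x)=\int\widehat\lambda(x,v)\,dv\qquad(x\notin\Supp E).
\]
\end{Theorem}

\begin{proof}
Give $\OO(f_i^*D_j)$ the pulled-back metric, and give $\OO(\zero s_l)\simeq\OO_X$ the trivial one. By $(*)$, relation \eqref{eq:div} is a real combination of integral relations among the divisors $D_j$, $f_i^*D_j$ and $\zero s_l$. Each integral relation gives a standard metric on $\OO_X$, and its function $-\log\|1\|_v$ lies in $\calC$ by Lemma~\ref{lem:weil}. Combining these functions and dividing by $d$, we obtain $\gamma\in\calC$ with
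\[
\gamma=T\lambda-\lambda+d^{-1}\log|s|_v\ \text{ outside }Z,\qquad\int\gamma\,dv=Th_L-h_L\ \text{ on }X(\Kbar).
\]

The functional equation for $\lambda+u$ now says that $u=Tu+\gamma$ outside $Z$. Since the complement of $Z$ is $v$-adically dense, this is the same as $u=Tu+\gamma$ everywhere. Apply Lemma~\ref{lem:tate} on $X(\Kbar)\times M$, with an $M$-constant as weight. The series $u=\sum_nT^n\gamma$ converges uniformly for each $v$, so it lies in $\calC$. It is the only solution in $\calC$, because any two solutions are bounded by a common $M$-constant.

For fixed $x$, all the terms $T^n\gamma(x,v)$ depend only on the restriction of $v$ to $K(x)$, and they vanish outside one finite set of places. We may therefore sum over $v$ term by term:
\[
\int u(x,v)\,dv=\sum_{n\geq0}T^n(Th_L-h_L)(x)=\widehat h(x)-h_L(x).\qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:A}(4).

\end{document}
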